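\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{protocol}{Protocol}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ck}{C_{\tt key}}
\newcommand{\Cp}{C_{\tt perf}}
\newcommand{\Cl}{C_{\tt lin}}

\begin{document}

\title{Positive-rate key-cast with eavesdropping nodes\\ can be exponentially slow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In key-cast, the nodes of a noiseless network use independent randomness to give all terminals a common secret key.
Langberg and Effros characterized the networks that support key-cast at positive rate against one eavesdropping node and left the size of that rate open.
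This work asks how small a positive rate can be when $t$ nodes are eavesdropped.
For secure multicast and for linear key-cast, feasibility on a unit-capacity network with terminal set $D$ implies rate at least $1/(2|D|)$, for every $t$.
Our main result is that general key-cast has no polynomial guarantee.
For all $q\ge2$ and $n\ge1$, we construct a network with $O(qn)$ nodes whose key-cast capacity against $t=3n+1$ nodes is exactly $q^{-n}$.
The capacity is achieved with zero error and perfect secrecy by a nonlinear code, and no linear code achieves positive rate.
The converse holds for all codes, even with vanishing error and weak secrecy.
As a consequence, the smallest capacity of a feasible $N$-node network is $2^{-\Theta(N)}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many distributed tasks assume that their participants hold a common secret key, and the generation of such keys is a classical subject in information theory \cite{Maurer,AC,CN}.
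The {\em key-cast} problem of Langberg and Effros \cite{LE22} poses this task for noiseless networks.
Nodes generate independent randomness, and all terminals must learn the same function $K$ of that randomness while an eavesdropper learns nothing about $K$.
Since the code designer chooses the function, key-cast is more flexible than {\em secure multicast} \cite{CY}, in which the terminals must recover a source message.

Computing the capacity of either problem is difficult in general \cite{CHK,HHLK,LE22}.
In \cite{LE24}, Langberg and Effros therefore study when the capacity is positive, noting that a short key suffices in cryptographic applications.
For an eavesdropper who observes one node, they characterize positive-rate secure multicast and key-cast, show that binary linear codes suffice, and leave the optimization of the rate to future work.
Sayyari and Langberg \cite{SL} treat several eavesdropping nodes and obtain key-cast rates under connectivity assumptions.

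Knowing that the capacity is positive is useful to the extent that the resulting key has a reasonable cost.
Without secrecy this is automatic.
If every terminal can be reached from the sources it demands, then routing achieves a rate that is inverse polynomial in the size of the network.
We ask whether the same holds against an eavesdropper who observes any $t$ nodes.
Our first question covers the two kinds of schemes designed in \cite{LE24}.
Both questions are made precise in Section~\ref{sec:model}.

\begin{question}[Secure multicast and linear key-cast]
\label{q:1}
If a unit-capacity network supports secure multicast, or linear key-cast, against $t$ eavesdropping nodes, must it do so at an inverse-polynomial rate?
\end{question}

\begin{question}[General key-cast]
\label{q:2}
If a unit-capacity network supports key-cast against $t$ eavesdropping nodes, must it do so at an inverse-polynomial rate? Must it do so with a linear code?
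\end{question}

The answer to Question~\ref{q:1} is yes (Theorem~\ref{the:linear}).
Our main result, Theorem~\ref{the:main}, answers both parts of Question~\ref{q:2} in the negative.
It gives explicit networks with at most $15qn$ nodes and $t=3n+1$ whose capacity is exactly $q^{-n}$ and whose linear capacity is zero.
On these networks a perfectly secret bit can be shared, but every code that shares one must send $q^n$ bits over some edge.
For $N$ nodes the cost is $(N/t)^{\Omega(t)}$, which is exponential when $t$ is proportional to $N$.
We also show that the cost per key bit, measured by capacity, is never more than exponential on a feasible network.
The proof of the main result rests on three ideas.

\noindent
{\bf $\bullet$ A gadget that halves the key.}
Take four sources $w,x,y,z$.
For a set $B$ of sources, a {\bf wire} for $B$ is an edge that is the only route from $B$ to some terminal, where that terminal hears all other sources directly.
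The gadget has wires for
$$
\{x,y\},\quad \{w,x\},\quad \{w,y,z\},\quad \{w,x,y\},\quad \{z\}.
$$
One eavesdropper taps the first four wires, and another taps the first and the last.
In a linear code the key is a sum of contributions of the sources, and each wire reveals its partial sum.
The first eavesdropper then computes the key as $(x+y)+(w+x)+(w+y+z)-(w+x+y)$.
A quadratic code over $\F_2$ defeats both eavesdroppers, using two bits from $w$ per key bit.
No code does better.
Roughly, secrecy against the second eavesdropper forces the wires for $\{x,y\}$ and $\{w,x,y\}$ to expose one key's worth of information about $w$.
Secrecy against the first requires another key's worth to stay hidden once these wires are seen.
A longer gadget with $q$ eavesdroppers loses a factor of $q$.

\noindent
{\bf $\bullet$ Composition.}
We replace $w$ by a copy of the whole gadget and repeat, for $n$ levels.
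The difficulty is to prove that the losses multiply.
No node of the network computes the key of an inner level for the others, and an arbitrary code need not have such a key.
We construct one for the analysis.
The {\bf sketch} of a set $B$ of sources lists the values that the key would take if the randomness in $B$ were kept and all other randomness were resampled many times.
Every wire for $B$ nearly determines the sketch of $B$, and sketches obey a simple gluing rule (Lemma~\ref{lem:sketch}).

\noindent
{\bf $\bullet$ Guards.}
The composed code withstands $q^n$ particular eavesdroppers.
We add $O(qn)$ one-time pads to the key, placed so that every other set of $t$ nodes misses a pad or sees less than one of these eavesdroppers.

\vspace{2mm}
Several earlier works are close to ours.
For a single receiver, secret transmission over directed networks is governed by undirected paths that avoid the eavesdropper \cite{Jain,RRT,KKVS}, and efficient protocols appear in \cite{KKVS}.
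The secure-multicast part of Theorem~\ref{the:linear} is thus essentially known and is included for comparison.
Nonlinear codes are known to outperform linear ones in network coding \cite{DFZ}, even by polynomial factors \cite{BKL}, and in secure network coding \cite{CG,HC}.
Here linear codes fail at every rate, field, and blocklength.
Our converse adjoins conditionally independent copies to the variables of the code, in the spirit of the non-Shannon inequalities of \cite{ZY,Matus}.
It uses a telescoping argument familiar from correlation rounding \cite{RT}, and its gluing rule is related to the information-processing claims of \cite[Sec.~IV]{LE24}.
Question~\ref{q:2} resembles the share-size problem in secret sharing \cite{Csirmaz}, but our proof relies on the independence of the sources and gives no bound for a single dealer.

Section~\ref{sec:model} gives the model.
Sections~\ref{sec:q1} and~\ref{sec:q2} answer Questions~\ref{q:1} and~\ref{q:2}, respectively.
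Section~\ref{sec:conclude} lists what remains open, and the Appendix proves the exponential lower bound on capacity.

\section{Model}
\label{sec:model}

Our model is that of \cite{LE24}, with $t$ eavesdropping nodes as in \cite{SL}.
We write $[k]=\{1,\dots,k\}$ and take logarithms to base 2.
\vspace{2mm}

\noindent
{\bf $\bullet$ Instances:}
An instance $\cI=(G,D,t)$ consists of a directed acyclic graph $G=(V,E)$, a set $D\subseteq V$ of at least two terminals, and an integer $t\geq1$.
Edges have unit capacity, parallel edges are allowed, and no edge leaves a terminal.
A {\em coalition} is a set $\beta\subseteq V\setminus D$ with $|\beta|\le t$.
\vspace{2mm}

\noindent
{\bf $\bullet$ Key-codes:}
In a key-code of blocklength $L\ge1$, every node $v$ holds a random variable $M_v$.
These variables are independent, and the designer chooses their finite supports and their distributions.
The {\em information} of $v$ consists of $M_v$ and the messages entering $v$.
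Each edge carries a function of the information of its tail that takes at most $2^L$ values.
The key $K\in\cK$ is a function of $(M_v)_{v\in V}$, and each terminal $d$ computes an estimate $K_d\in\cK$ from its information.
The {\em view} $Z_\beta$ of a coalition is the information of all its nodes.
A code is {\em linear} over a finite field $\F$ if each $M_v$ is a uniform vector over $\F$ and the encoding functions and the key are $\F$-linear.

\begin{definition}[Perfect key-cast]
\label{def:perfect}
A key-code is {\em perfect}, with rate $\frac1L\log|\cK|$, if it satisfies the following.
\begin{itemize}
\item {\bf Key:} $K$ is uniform on $\cK$, and $|\cK|\ge2$.
\item {\bf Decoding:} $K_d=K$ with probability 1 for every $d\in D$.
\item {\bf Secrecy:} $I(K;Z_\beta)=0$ for every coalition $\beta$.
\end{itemize}
Let $\Cp(\cI)$ be the supremum of the rates of perfect codes, and let $\Cl(\cI)$ be the supremum over perfect linear codes over all finite fields.
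The supremum is 0 if there is no such code.
\end{definition}

We prove our converse under weaker requirements.

\begin{definition}[Key-cast capacity]
\label{def:cap}
A rate $R$ is {\em achievable} if for every $\epsilon>0$ there is a key-code, of some blocklength $L$, that satisfies the following.
\begin{itemize}
\item {\bf Key:} $\log|\cK|\le(R+\epsilon)L$.
\item {\bf Decoding:} $\Pr[K_d=K\text{ for all }d\in D]\ge1-\epsilon$.
\item {\bf Secrecy:} $H(K\mid Z_\beta)\ge(R-\epsilon)L$ for every coalition $\beta$.
\end{itemize}
The capacity $\Ck(\cI)$ is the supremum of the achievable rates.
\end{definition}

Clearly $\Cl(\cI)\le\Cp(\cI)\le\Ck(\cI)$.
\vspace{2mm}

\noindent
{\bf $\bullet$ Secure multicast:}
A {\em secure-multicast code} from $s\in V\setminus D$ is defined as in Definition~\ref{def:perfect}, with two changes.
The variable $K$ is a message contained in $M_s$, and secrecy is required only for coalitions that do not contain $s$.
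\vspace{2mm}

The questions of the Introduction now read as follows.
\vspace{2mm}

\noindent
{\bf Question 1 (Secure multicast and linear key-cast)}
{\em Does the existence of a secure-multicast code imply the existence of one with rate $|V|^{-O(1)}$? Does $\Cl(\cI)>0$ imply $\Cl(\cI)\ge|V|^{-O(1)}$?}
\vspace{2mm}

\noindent
{\bf Question 2 (General key-cast)}
{\em Does $\Cp(\cI)>0$ imply $\Ck(\cI)\ge|V|^{-O(1)}$? Does it imply $\Cl(\cI)>0$?}

\section{Answering Question~\ref{q:1}}
\label{sec:q1}

We show that one simple protocol succeeds whenever secure multicast or linear key-cast is possible.

\subsection{Preliminary notation and definitions}

For $d\in D$, let $V_d$ be the set of nodes with a directed path to $d$, including $d$ itself.
Let $V^*=\bigcap_{d\in D}V_d$.
Connected components are taken with edge directions ignored.

\begin{definition}[Pieces and hidden vectors]
\label{def:piece}
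A {\em piece} of a coalition $\beta$ is either a singleton $\{v\}$ with $v\in\beta$ or, for some $d\in D$, a connected component of $G[V_d\setminus\beta]$ that does not contain $d$.
A vector $\lambda\in\F^V$ is {\em hidden from $\beta$} if it is supported on $V^*$, its entries sum to zero on every piece of $\beta$, and $\sum_{v\in V}\lambda_v\ne0$.
\end{definition}

\begin{claim}
\label{claim:splice}
Let $\mu$ and $\mu'$ be realizations of $(M_v)_{v\in V}$ that give the same view to $\beta$.
Let $C$ be a component of $G[V_d\setminus\beta]$ with $d\notin C$, and let $\nu$ agree with $\mu$ on $C$ and with $\mu'$ elsewhere.
Then $d$ has the same information under $\nu$ as under $\mu'$.
\end{claim}

\begin{IEEEproof}
Every edge incident to $\beta$ carries the same message under $\mu$ and $\mu'$.
All in-neighbors of nodes in $V_d$ lie in $V_d$, and every edge between $C$ and $V_d\setminus C$ is incident to $\beta$.
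By induction along a topological order of $V_d$, under $\nu$ each node of $C$ has the information it has under $\mu$, and each node of $V_d\setminus C$ has the information it has under $\mu'$.
\end{IEEEproof}

\subsection{Statement of main theorem for Section~\ref{sec:q1}}

\begin{theorem}
\label{the:linear}
Let $\cI=(G,D,t)$ be an instance.
\begin{itemize}
\item[(a)] A perfect linear key-code over $\F$ exists if and only if, for every coalition, some vector in $\F^V$ is hidden from it.
In that case there is such a code with rate $1/(2|D|)$.
\item[(b)] If there is a secure-multicast code from $s$, linear or not, then there is a binary linear one with rate $1/(2|D|)$.
\end{itemize}
\end{theorem}

For $t=1$, linear codes suffice for positive-rate key-cast by \cite{LE24}, so part (a) gives rate $1/(2|D|)$ on every feasible instance.

\subsection{The ``conservation'' protocol}

\begin{protocol}[Conservation protocol for $S\subseteq V^*$]
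\label{prot:cons}
Each $v\in S$ draws a uniform $k_v\in\F$, all other nodes set $k_v=0$, and $K=\sum_vk_v$.
The following steps are run for each $d\in D$ with fresh randomness.
\begin{itemize}
\item On each edge $e$ of $G[V_d]$, the tail sends a uniform symbol $r_e^d$.
\item Each $v\in V_d$ computes $\sigma_v^d=k_v+\sum_{e\text{ into }v}r_e^d-\sum_{e\text{ out of }v}r_e^d$, where $e$ ranges over the edges of $G[V_d]$.
\item The values $\sigma_v^d$ are added up along a spanning tree of $G[V_d]$ directed toward $d$.
\end{itemize}
Terminal $d$ obtains $\sum_{v\in V_d}\sigma_v^d=K$, and each edge carries at most $2|D|$ symbols.
\end{protocol}

\begin{claim}
\label{claim:cons}
If a vector $\lambda$ supported on $S$ is hidden from $\beta$, then in Protocol~\ref{prot:cons} the key is uniform given $Z_\beta$.
\end{claim}

\begin{IEEEproof}
For each $d$ we choose values $\Delta^d_e$, equal to zero on edges incident to $\beta$, such that
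$$
\lambda_v+\sum_{e\text{ into }v}\Delta_e^d-\sum_{e\text{ out of }v}\Delta_e^d=0\qquad\text{for all }v\in V_d\setminus\{d\}.
$$
For $v\in\beta$ this holds since $\lambda_v=0$.
In each component of $G[V_d\setminus\beta]$, take a rooted spanning tree, with root $d$ if the component contains $d$.
Put $\Delta_e^d=0$ off the tree and solve the equations from the leaves upward.
If the root is not $d$, its equation follows from the others because $\lambda$ sums to zero on the component.

For $c\in\F$, add $c\lambda_v$ to each $k_v$ and $c\Delta_e^d$ to each $r_e^d$.
This permutes the equally likely realizations.
It fixes the randomness of $\beta$, the symbols $r^d_e$ on edges incident to $\beta$, and every $\sigma_v^d$ with $v\ne d$.
It therefore fixes $Z_\beta$.
It shifts $K$ by $c\sum_v\lambda_v$, which ranges over $\F$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{the:linear}}

\begin{IEEEproof}
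(a) If hidden vectors exist, use Protocol~\ref{prot:cons} with $S=V^*$ and apply Claim~\ref{claim:cons}.
Conversely, take a perfect linear code, a coalition $\beta$, and a nonzero coordinate $\kappa=\sum_v\kappa_v(M_v)$ of the key.
Since every terminal decodes, $\kappa_v=0$ for $v\notin V^*$.
Since $Z_\beta$ does not determine $\kappa$, linearity gives a realization $\mu$ with $Z_\beta=0$ and $\kappa\ne0$.
Set $\lambda_v=\kappa_v(\mu_v)$.
For $v\in\beta$ we have $\mu_v=0$ and thus $\lambda_v=0$.
For any other piece $C$, Claim~\ref{claim:splice} with $\mu'=0$ gives $\sum_{v\in C}\lambda_v=0$.
So $\lambda$ is hidden from $\beta$.

(b) Decoding requires $s\in V^*$.
Suppose that $s$ lies in a piece $C$ of a coalition $\beta$ with $s\notin\beta$.
By secrecy, there are realizations $\mu,\mu'$ with the same view and different messages.
The realization $\nu$ of Claim~\ref{claim:splice} has the message of $\mu$, but some terminal decodes the message of $\mu'$, a contradiction.
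Hence the indicator vector of $s$ is hidden from every such $\beta$, and Protocol~\ref{prot:cons} with $S=\{s\}$ and $\F=\F_2$ is the required code.
\end{IEEEproof}

\section{Answering Question~\ref{q:2}}
\label{sec:q2}

We first define the networks and state the theorem.
We then give the code, develop the tools for the converse, and complete the proof.

\subsection{The instance $\cI_{q,n}$}
\label{sec:instance}

Fix integers $q\ge2$ and $n\ge1$, and let $t=3n+1$.
\vspace{2mm}

\noindent
{\bf $\bullet$ Sources:}
There is a source $w$.
Each {\em level} $i\in[n]$ has a source $z_i$ and $q-1$ pairs of sources $Q_{i,j}=\{x_{i,j},y_{i,j}\}$, $j\in[q-1]$.
Define
$$
S_0=\{w\},\qquad P_{i,0}=S_{i-1},\qquad P_{i,j}=P_{i,j-1}\cup Q_{i,j},\qquad S_i=P_{i,q-1}\cup\{z_i\}.
$$
For $j\in[q-1]$ let
$$
B^1_{i,j}=P_{i,j-1}\cup\{x_{i,j}\},\qquad B^2_{i,j}=S_i\setminus\{x_{i,j}\},\qquad B^3_{i,j}=P_{i,j},
$$
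and let $B^1_{i,q}=B^2_{i,q}=B^3_{i,q}=\{z_i\}$.
For $j\in[q-1]$ we have
\begin{equation}
\label{eq:sets}
B^1_{i,j}\cap B^2_{i,j}=P_{i,j-1},\qquad B^1_{i,j}\cup B^2_{i,j}=S_i .
\end{equation}

\noindent
{\bf $\bullet$ Relays and pads:}
The {\em relays} are a node $u_0$ and nodes $u^\alpha_{i,j}$ for $i\in[n]$, $j\in[q]$, $\alpha\in[3]$.
The following sets of relays are called {\em guards}:
\begin{itemize}
\item[(G1)] $\{u_0\}$;
\item[(G2)] $\{u^\alpha_{i,j}:j\in[q]\}$, for each $i\in[n]$ and $\alpha\in[3]$;
\item[(G3)] $\{u^1_{i,l}:l\ne j\}\cup\{u^\alpha_{i,j}\}$, for each $i\in[n]$, $j\in[q]$, and $\alpha\in\{2,3\}$.
\end{itemize}
For each guard $\Gamma$ there is one more source $\pi_\Gamma$, called a {\em pad}.
Let $\Sigma$ be the set of all sources, that is, $S_n$ together with the pads.
\vspace{2mm}

\noindent
{\bf $\bullet$ Blocks:}
Relay $u_0$ has the {\em blocks} $Q_{i,j}$ for all $i$ and $j$, and relay $u^\alpha_{i,j}$ has the block $B^\alpha_{i,j}$.
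In addition, each relay $u$ has the block $\{\pi_\Gamma\}$ for every guard $\Gamma$ that contains $u$.
The blocks of any one relay are pairwise disjoint subsets of $\Sigma$.
\vspace{2mm}

\noindent
{\bf $\bullet$ Edges and terminals:}
For each relay $u$ and each block $B$ of $u$, one edge enters $u$; we call it the {\em wire} of $(u,B)$.
If $|B|=1$, its tail is the source in $B$.
Otherwise its tail is a new {\em encoder} node, used for this wire only, with one incoming edge from each source in $B$.
Each relay $u$ has its own terminal $d_u$.
There are as many parallel edges from $u$ to $d_u$ as $u$ has blocks, and there is one edge to $d_u$ from every source that lies in no block of $u$.
\vspace{2mm}

This defines $\cI_{q,n}$.
It has $1+(2q-1)n$ sources in $S_n$, $1+(2q+3)n$ pads, $1+3qn$ relays, $1+3qn$ terminals, and $4(q-1)n$ encoders.
The total is $4+(14q-2)n\le15qn$.

For $\theta\in[q]^n$, define the coalition
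$$
\beta_\theta=\{u_0\}\cup\{u^\alpha_{i,\theta_i}:i\in[n],\ \alpha\in[3]\}.
$$

\begin{claim}
\label{claim:guard}
Each $\beta_\theta$ meets every guard.
Conversely, if a coalition $\beta$ meets $\Gamma\cup\{\pi_\Gamma\}$ for every guard $\Gamma$, then $\beta$ is some $\beta_\theta$, possibly with $u_0$ replaced by $\pi_{\{u_0\}}$.
\end{claim}

\begin{IEEEproof}
Clearly $\beta_\theta$ meets the guards (G1) and (G2).
It meets the guard (G3) with indices $i,j,\alpha$ in $u^\alpha_{i,j}$ if $\theta_i=j$, and in $u^1_{i,\theta_i}$ otherwise.

For the converse, the sets $\Gamma\cup\{\pi_\Gamma\}$ of types (G1) and (G2) are disjoint, and there are $t$ of them.
So $\beta$ has one node in each and no other node.
In particular it has no pad of type (G3), so it meets every guard (G3).
Fix $i$.
If $\beta$ contained no $u^1_{i,l}$, then (G3) would force $u^2_{i,j}\in\beta$ for all $q\ge2$ values of $j$, which is impossible.
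So $\beta$ contains $u^1_{i,j}$ for exactly one $j$, and (G3) then forces $u^2_{i,j},u^3_{i,j}\in\beta$.
\end{IEEEproof}

\subsection{Statement of main theorem for Section~\ref{sec:q2}}

\begin{theorem}
\label{the:main}
For all $q\ge2$ and $n\ge1$, the instance $\cI_{q,n}$, which has at most $15qn$ nodes and $t=3n+1$, satisfies
$$
\Cp(\cI_{q,n})=\Ck(\cI_{q,n})=q^{-n}\qquad\text{and}\qquad\Cl(\cI_{q,n})=0.
$$
The smallest blocklength of a perfect code for $\cI_{q,n}$ is exactly $q^n$.
\end{theorem}

\begin{corollary}
\label{cor:main}
\begin{itemize}
\item[(a)] For $t\in\{4,7,10,\dots\}$ and $N\ge10t$, there is an instance with at most $N$ nodes and $t$ eavesdropping nodes for which $\Cp=\Ck=\lfloor N/(5t)\rfloor^{-(t-1)/3}$.
\item[(b)] Let $c(N)$ be the infimum of $\Ck(\cI)$ over instances with at most $N$ nodes and $\Cp(\cI)>0$.
For $N\ge30$,
$$
4^{-N}/N\ \le\ c(N)\ \le\ 2^{-\lfloor N/30\rfloor}.
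$$
\end{itemize}
\end{corollary}

Part (a) is Theorem~\ref{the:main} with $q=\lfloor N/(5t)\rfloor$.
The upper bound in (b) is the case $q=2$, and the lower bound is Theorem~\ref{the:floor} in the Appendix.

\subsection{The ``folding'' protocol}

In this subsection all vectors are over $\F_2$ and are multiplied coordinatewise, so $xx=x$.

\begin{protocol}[Folding protocol]
\label{prot:fold}
Let $\ell_i=q^{n-i}$.
Source $w$ draws a uniform $W_0\in\F_2^{\ell_0}$, and each pad draws a uniform bit.
At level $i$, whose index we suppress, source $x_{i,j}$ draws $(x_j,x_j')$, source $y_{i,j}$ draws $(y_j,y'_j)$, and source $z_i$ draws $z$.
All these vectors are independent and uniform in $\F_2^{\ell_i}$.
No other node uses randomness.

Split $W_{i-1}$ into $q$ parts $(\rho_0,a_1,\dots,a_{q-1})$ of length $\ell_i$, and define
$$
\tau_j=(a_j+x_j)(x_j+y_j)+x'_j+y'_j,\qquad \rho_j=\rho_{j-1}+\tau_j,\qquad W_i=\rho_{q-1}+z.
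$$
Thus $W_i$ is a function of the randomness in $S_i$.
The key $K$ is the sum of the bit $W_n$ and all pad bits.

Each source sends everything it drew on each outgoing edge, and each relay forwards its wires to its terminal.
Writing $a_{>j}=(a_{j+1},\dots,a_{q-1})$, the encoders send the following, for $j\in[q-1]$.
$$
\begin{array}{l|l}
\text{Block}&\text{Message on the wire}\\ \hline
Q_{i,j}& x_j+y_j,\quad x_j(x_j+y_j)+x'_j+y'_j\\[1mm]
B^1_{i,j}& a_{>j},\quad a_j+x_j,\quad \rho_{j-1}+(a_j+x_j)x_j+x'_j\\[1mm]
B^2_{i,j}& a_j+y_j,\quad \rho_0+\sum_{l\ne j}\tau_l+z+a_jy_j+y'_j\\[1mm]
B^3_{i,j}& a_{>j},\quad \rho_j
\end{array}
$$
\end{protocol}

\begin{claim}
\label{claim:fold}
Protocol~\ref{prot:fold} is a perfect code with a one-bit key and blocklength $q^n$.
\end{claim}

\begin{IEEEproof}
Each message in the table depends only on the sources in its block, since each $B^\alpha_{i,j}$ with $j<q$ contains $S_{i-1}$.
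Source $w$ sends $q^n$ bits per edge, and the sources and encoders of level $i$ send at most $q\ell_i\le q^n$ bits per edge.

{\bf Decoding.}
Every terminal receives every pad bit.
The wire for $Q_{i,j}$ determines $\tau_j$ once $a_j$ is known.
Terminal $d_{u_0}$ hears $w$ and each $z_i$ directly, so it computes $W_1,\dots,W_n$ in turn.
The terminal of $u^\alpha_{i,q}$ receives all the randomness.
The terminal of $u^\alpha_{i,j}$ with $j<q$ hears all levels above $i$ directly, so it needs only $W_i$.
\begin{itemize}
\item For $\alpha=3$, it gets $W_i$ from $a_{>j}$, $\rho_j$, and the sources in $S_i\setminus P_{i,j}$.
\item For $\alpha=1$, it adds $(a_j+x_j)y_j+y'_j$ to the last entry of its wire to get $\rho_j$, and continues as for $\alpha=3$.
\item For $\alpha=2$, it adds $(a_j+y_j)x_j+x_j+x'_j$ to the last entry of its wire.
The result is $W_i$, because $(a_j+x_j)(x_j+y_j)=a_jy_j+(a_j+y_j)x_j+x_j$.
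\end{itemize}

{\bf Secrecy.}
The only non-terminal nodes whose information depends on the bit of $\pi_\Gamma$ are those in $\Gamma\cup\{\pi_\Gamma\}$.
If $\beta$ misses one of these sets, then $K$ is uniform given $Z_\beta$.
Otherwise, by Claim~\ref{claim:guard}, there is a $\theta$ such that $Z_\beta$ is a function of the pad bits and $T_1,\dots,T_n$.
Here $T_i$ consists of the messages for $Q_{i,1},\dots,Q_{i,q-1}$ and for $B^1_{i,\theta_i},B^2_{i,\theta_i},B^3_{i,\theta_i}$.
The pad bits are independent of $(W_n,T_1,\dots,T_n)$.
It therefore suffices to show by induction that $W_i$ is uniform given $T_1,\dots,T_i$.
The case $i=0$ is clear.

Condition on $T_1,\dots,T_{i-1}$.
Then $W_{i-1}$ is uniform and independent of the randomness of level $i$.
If $\theta_i=q$, then $T_i$ does not depend on $W_{i-1}$, and the summand $\rho_0$ makes $W_i$ uniform.

Now let $\theta_i=j<q$.
Condition further on $a_l,x_l,x'_l,y_l,y'_l$ for all $l\ne j$, which fixes the corresponding $\tau_l$.
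Drop the index $j$, and put $b=a+x$ and $c=x+y$.
Then $T_i$ is a function of $b$, $c$, and
\begin{align*}
\eta_0&=xc+x'+y', & \eta_1&=\rho_0+bx+x',\\
\eta_2&=\rho_0+z+ay+y', & \eta_3&=\rho_0+bc+x'+y'.
\end{align*}
The map $(a,x,y)\mapsto(b,c,x)$ is a bijection.
For fixed $(a,x,y)$, so is the map $(\rho_0,x',y',z)\mapsto(\eta_0,\eta_1,\eta_2,\eta_3)$: the sum $\eta_0+\eta_3$ gives $\rho_0$, after which $\eta_1$, $\eta_0$, and $\eta_2$ give $x'$, $y'$, and $z$.
Hence $x$ is uniform given $(b,c,\eta_0,\dots,\eta_3)$.
Since $ay=(b+x)(c+x)=bc+bx+cx+x$, we have $\eta_0+\eta_1+\eta_2+\eta_3=\rho_0+x'+y'+z+x$.
Therefore
$$
W_i=x+(\eta_0+\eta_1+\eta_2+\eta_3)+bc+\sum_{l\ne j}\tau_l
$$
is uniform given $T_i$.
\end{IEEEproof}

\subsection{Preliminary definitions and claims for the converse}
\label{sec:pre}

Let $X=(X_v)_{v\in\Sigma}$ be any independent finite-valued random variables with $H(X)\le\Lambda$, and let $\kappa=\kappa(X)$ be any function of them.
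For $B\subseteq\Sigma$, write $X_B=(X_v)_{v\in B}$ and $\bar B=\Sigma\setminus B$.

\begin{definition}[Summary]
A random variable $T$ is a {\em $\delta$-summary of $B$} if $(T,X_B)$ is independent of $X_{\bar B}$ and $H(\kappa\mid T,X_{\bar B})\le\delta$.
\end{definition}

\begin{definition}[Sketch]
Fix an integer $p\ge2$.
For $B\subseteq\Sigma$, let $m_B=p^{3^{|\bar B|}}$, and let $Y^B=(Y^B_1,\dots,Y^B_{m_B})$ consist of independent copies of $X_{\bar B}$.
The samples $Y^B$ are independent of one another and of all variables introduced before them.
The {\em sketch} of $B$ is
$$
U_B=\left(Y^B,\ \kappa(X_B,Y^B_1),\dots,\kappa(X_B,Y^B_{m_B})\right).
$$
We write $H^*$ for entropy conditioned, in addition, on all the samples $(Y^B)_{B\subseteq\Sigma}$, and we put $\gamma=4\Lambda/p$.
\end{definition}

Note that $U_\Sigma$ determines $\kappa$.
Also, $U_\emptyset$ is a function of the samples, so it can be dropped from any conditioning in $H^*$.
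The next lemma shows that the sketch is nearly a smallest summary, and that sketches can be glued along their intersection.
The gluing is the reason why smaller sets get many more samples.

\begin{lemma}
\label{lem:sketch}
For all $B,B'\subseteq\Sigma$, the following hold.
\begin{itemize}
\item[(i)] If $T$ is a $\delta$-summary of $B$ and $Y^B$ is independent of $(T,X)$, then $H(U_B\mid T,Y^B)\le m_B\delta$.
\item[(ii)] $U_B$ is a $(\Lambda/m_B)$-summary of $B$.
\item[(iii)] $H^*(U_{B\cup B'}\mid U_B,U_{B'},U_{B\cap B'})\le\gamma$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(i) For each $l$, the triple $(T,X_B,Y^B_l)$ is distributed as $(T,X_B,X_{\bar B})$.
So $H(\kappa(X_B,Y_l^B)\mid T,Y^B_l)\le\delta$.
Sum over $l$.

(ii) The independence condition is clear.
Let $m=m_B$, let $Y_l=Y^B_l$ for $l\le m$, and let $Y_{m+1}=X_{\bar B}$.
Put $\kappa_l=\kappa(X_B,Y_l)$ and
$$
g_l=H(\kappa_l\mid\kappa_1,\dots,\kappa_{l-1},Y_1,\dots,Y_l).
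$$
The pairs $(Y_l,\kappa_l)$ are exchangeable, and conditioning does not increase entropy, so $g_1\ge\dots\ge g_{m+1}$.
Each $g_l$ is unchanged if we also condition on $Y_{l+1},\dots,Y_m$, which are independent of all variables in its definition.
By the chain rule,
$$
m\,g_{m+1}\le\sum_{l=1}^mg_l=H(\kappa_1,\dots,\kappa_m\mid Y_1,\dots,Y_m)\le H(X_B)\le\Lambda .
$$
Finally, $g_{m+1}=H(\kappa\mid U_B,X_{\bar B})$.

(iii) The statement is trivial if one of $B,B'$ contains the other.
Otherwise, put
$$
A=B\cup B',\qquad F=B\cap B',\qquad J=B\setminus B',\qquad J'=B'\setminus B.
$$
The sets $A,B,B',F$ are distinct, so their samples are independent.
By (ii) for $F$, the pair $(U_F,X_J)$ is a $(\Lambda/m_F)$-summary of $B$.
By (i), and by symmetry,
\begin{equation}
\label{eq:local}
H(U_B\mid U_F,X_J,Y^B)\le\Lambda m_B/m_F,\qquad H(U_{B'}\mid U_F,X_{J'},Y^{B'})\le\Lambda m_{B'}/m_F .
\end{equation}
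Let $\Xi=(U_F,X_{\bar A},Y^B,Y^{B'})$ and $\Xi'=(\Xi,U_B,U_{B'})$.
The variables $X_J$, $X_{J'}$, and $\Xi$ are mutually independent.
Hence \eqref{eq:local} gives
\begin{align*}
I(X_J;X_{J'}\mid\Xi')&\le I(X_J,U_B;X_{J'},U_{B'}\mid\Xi)\\
&\le I(X_J;X_{J'}\mid\Xi)+H(U_B\mid X_J,\Xi)+H(U_{B'}\mid X_{J'},\Xi)\\
&\le\Lambda(m_B+m_{B'})/m_F .
\end{align*}
Next, $(\Xi',X_{J'})$ contains $(U_B,X_{\bar B})$, and $(\Xi',X_J)$ contains $(U_{B'},X_{\bar B'})$.
By a standard Shannon inequality and (ii),
\begin{align*}
H(\kappa\mid\Xi')&\le H(\kappa\mid\Xi',X_{J'})+H(\kappa\mid\Xi',X_J)+I(X_J;X_{J'}\mid\Xi')\\
&\le\Lambda\left(\frac1{m_B}+\frac1{m_{B'}}+\frac{m_B}{m_F}+\frac{m_{B'}}{m_F}\right)=:\delta'.
\end{align*}
Sketches contain their samples, so $\Xi'$ is equivalent to $(U_B,U_{B'},U_F,X_{\bar A})$.
Thus $(U_B,U_{B'},U_F)$ is a $\delta'$-summary of $A$, and (i) bounds the entropy in (iii) by $m_A\delta'$.
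Since $F\subsetneq B\subsetneq A$, we have $m_F\ge m_B^3$, $m_B\ge m_A^3$, and $m_A\ge p$; the same holds for $B'$.
So each of the four terms of $m_A\delta'$ is at most $\Lambda/p$.
\end{IEEEproof}

We now apply gluing to the sets of Section~\ref{sec:instance}.
For $i\in[n]$ and $j\in[q]$, let
$$
O_i^j=\left(U_{Q_{i,1}},\dots,U_{Q_{i,q-1}},\ U_{B^1_{i,j}},U_{B^2_{i,j}},U_{B^3_{i,j}}\right).
$$
These are the sketches of the level-$i$ blocks that $\beta_\theta$ taps when $\theta_i=j$.
Define $h_0=H^*(U_{S_0})$ and
$$
h_i=\min_{\theta_1,\dots,\theta_i\in[q]}H^*\left(U_{S_i}\mid O_1^{\theta_1},\dots,O_i^{\theta_i}\right).
$$
The quantity $h_i$ plays the role of the secret-key length at level $i$.

\begin{lemma}
\label{lem:level}
For every $i\in[n]$, $h_i\le h_{i-1}/q+2\gamma$.
Consequently, $h_n\le q^{-n}h_0+4\gamma$.
\end{lemma}

\begin{IEEEproof}
Fix $\theta_1,\dots,\theta_{i-1}$ attaining $h_{i-1}$, and suppress the index $i$ on the sets $P$, $Q$, and $B$.
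Let
$$
O=\left(O_1^{\theta_1},\dots,O_{i-1}^{\theta_{i-1}},U_{Q_1},\dots,U_{Q_{q-1}}\right),\qquad f_j=H^*(U_{P_j}\mid O)\quad(0\le j\le q-1).
$$
Since $P_0=S_{i-1}$, we have $f_0\le h_{i-1}$.

Let $j\in[q-1]$.
The set $P_j$ is the disjoint union of $P_{j-1}$ and $Q_j$, so Lemma~\ref{lem:sketch}(iii) gives $H^*(U_{P_j}\mid U_{P_{j-1}},O)\le\gamma$.
Expanding $H^*(U_{P_{j-1}},U_{P_j}\mid O)$ in two ways gives the first line of
\begin{align*}
f_{j-1}-f_j&\ge H^*(U_{P_{j-1}}\mid O,U_{P_j})-\gamma\\
&\ge H^*(U_{P_{j-1}}\mid O,O_i^j)-\gamma\\
&\ge H^*(U_{S_i}\mid O,O_i^j)-2\gamma\ \ge\ h_i-2\gamma .
\end{align*}
The second line holds because $P_j=B^3_j$.
The third uses $H^*(U_{S_i}\mid U_{B^1_j},U_{B^2_j},U_{P_{j-1}})\le\gamma$, which follows from Lemma~\ref{lem:sketch}(iii) and \eqref{eq:sets}.

Finally, $S_i$ is the disjoint union of $P_{q-1}$ and $\{z_i\}$, and $O_i^q$ contains $U_{\{z_i\}}$.
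One more use of Lemma~\ref{lem:sketch}(iii) gives
$$
f_{q-1}\ge H^*(U_{P_{q-1}}\mid O,O_i^q)\ge H^*(U_{S_i}\mid O,O_i^q)-\gamma\ge h_i-\gamma .
$$
Adding these $q$ inequalities yields $h_{i-1}\ge f_0\ge q(h_i-2\gamma)$.
The second assertion follows by iteration, since $\sum_{k\ge0}q^{-k}\le2$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{the:main}}

\begin{IEEEproof}
{\bf Achievability} of rate $q^{-n}$ by a perfect code is Claim~\ref{claim:fold}.

For the {\bf converse}, take any key-code for $\cI_{q,n}$ with blocklength $L$ and decoding error at most $\epsilon\le1/4$.
All nodes, including encoders, relays, and terminals, may use randomness.
For $v\in\Sigma$, let $X_v$ be the tuple of messages leaving $v$.
Sources have no incoming edges, so the $X_v$ are independent, and we may take $\Lambda=|E|L$.

{\em Step 1: the key is nearly a function of $X$.}
The estimate $K_{d_u}$ is a function of $X$ and of the randomness of $d_u$, $u$, and the encoders of $u$.
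These sets of nodes are disjoint for different relays.
So for two distinct terminals $d,d'$, the estimates $K_d$ and $K_{d'}$ are independent given $X$.
Let $\kappa(X)$ be a most likely value of $K_d$ given $X$.
Then $\Pr[K_d=\kappa]\ge\Pr[K_d=K_{d'}]\ge1-\epsilon$.
With probability at least $1-2\epsilon$, therefore, $K$ and all its estimates equal $\kappa$.
Let
$$
\delta=H_2(2\epsilon)+2\epsilon\log|\cK|,
$$
where $H_2$ is the binary entropy function.
By Fano's inequality, $H(K\mid\kappa)\le\delta$, and $H(\kappa\mid K_{d_u})\le\delta$ for every relay $u$.
Define sketches for $X$ and $\kappa$ as in Section~\ref{sec:pre}, with samples independent of all randomness in the code.
Let $m=m_\emptyset$, which is the largest sample size.

{\em Step 2: wires are summaries.}
Let $T$ be the message on the wire of $(u,B)$.
It is a function of $X_B$ and the randomness of its encoder, if there is one.
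So $(T,X_B)$ is independent of $X_{\bar B}$.
Every path from $B$ to $d_u$ uses this wire.
Thus $K_{d_u}$ is a function of $T$, $X_{\bar B}$, and randomness independent of $(T,X)$, which gives $H(\kappa\mid T,X_{\bar B})\le\delta$.
Hence $T$ is a $\delta$-summary of $B$, and Lemma~\ref{lem:sketch}(i) gives
\begin{equation}
\label{eq:wire}
H^*(U_B\mid T)\le m\delta .
\end{equation}
The same argument applies to the message on the edge $(w,d_{u_0})$, which is the only path from $w$ to $d_{u_0}$.
That message has entropy at most $L$, so $h_0\le L+m\delta$.
By Lemma~\ref{lem:level},
\begin{equation}
\label{eq:hn}
h_n\le q^{-n}L+m\delta+4\gamma .
\end{equation}

{\em Step 3: a coalition that learns almost everything.}
Let $\theta$ attain $h_n$, and put $Z=Z_{\beta_\theta}$.
Let $O=(O_1^{\theta_1},\dots,O_n^{\theta_n})$, and let $O'$ consist of the sketches $U_{\{\pi_\Gamma\}}$ of all pads.
Every sketch in $(O,O')$ belongs to a block of some relay in $\beta_\theta$; for the pads this follows from Claim~\ref{claim:guard}.
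By \eqref{eq:wire}, $H^*(O,O'\mid Z)\le|E|m\delta$.
Adding the pads to $S_n$ one at a time and applying Lemma~\ref{lem:sketch}(iii) each time gives $H^*(U_\Sigma\mid U_{S_n},O')\le|E|\gamma$.
The samples are independent of $(\kappa,Z)$, and $U_\Sigma$ determines $\kappa$.
Therefore
\begin{align*}
H(K\mid Z)&\le\delta+H^*(\kappa\mid Z)\\
&\le\delta+H^*(O,O'\mid Z)+H^*(U_{S_n}\mid O)+H^*(U_\Sigma\mid U_{S_n},O')\\
&\le q^{-n}L+(|E|+2)m\delta+(|E|+4)\gamma,
\end{align*}
where the last line uses \eqref{eq:hn}.

{\em Step 4: limits.}
Let $R$ be achievable, and apply the last bound to a code as in Definition~\ref{def:cap}.
Since $L\ge1$ and $\gamma=4|E|L/p$,
$$
R-\epsilon\le q^{-n}+(|E|+2)\,m\,\big(H_2(2\epsilon)+2\epsilon(R+\epsilon)\big)+\frac{4|E|(|E|+4)}{p}.
$$
The number $m=p^{3^{|\Sigma|}}$ does not depend on the code or on $\epsilon$.
Letting $\epsilon\to0$ and then $p\to\infty$ gives $R\le q^{-n}$.
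Thus $\Cp=\Ck=q^{-n}$.
In particular, every perfect code has $L\ge q^n\log|\cK|\ge q^n$, and Protocol~\ref{prot:fold} attains this blocklength.

Finally, we consider {\bf linear codes}.
In $\cI_{q,n}$ we have $V^*=\Sigma$.
Let $\theta=(1,\dots,1)$.
If $B$ is a block of a relay $u\in\beta_\theta$, then $B$, together with its encoder if there is one, is a component of $G[V_{d_u}\setminus\beta_\theta]$ that avoids $d_u$.
A vector hidden from $\beta_\theta$ would thus sum to zero on every such block, and in particular would vanish on the pads.
By \eqref{eq:sets}, indicator vectors satisfy
$$
{\bf 1}_{S_n}={\bf 1}_{B^1_{n,1}}+{\bf 1}_{B^2_{n,1}}+{\bf 1}_{Q_{n,1}}-{\bf 1}_{B^3_{n,1}},
$$
so the vector would sum to zero on $S_n$ as well.
Hence no vector is hidden from $\beta_\theta$, over any field, and Theorem~\ref{the:linear}(a) gives $\Cl=0$.
\end{IEEEproof}

\section{Conclusions and open problems}
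\label{sec:conclude}

For secure multicast and linear key-cast, positive rate implies inverse-polynomial rate against any number of eavesdropping nodes.
Nonlinear codes make key-cast possible on further networks, but the capacity of such a network can be as small as $2^{-\Theta(N)}$.
A characterization of positive-rate key-cast for general $t$ therefore cannot, by itself, yield efficient protocols.

Several questions remain open.
We do not determine the capacity of general networks, even for $t=1$.
For fixed $t$, our networks have polynomially small capacity, with an exponent that grows linearly in $t$; we do not know whether a fixed $t$ can force superpolynomial cost.
Finally, our converse covers every blocklength when decoding is exact, but otherwise lets the error vanish with the network fixed.
It does not rule out a cheap one-bit key with a moderate error probability, such as $1/N$.

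\appendix
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\subsection{Proof of Theorem~\ref{the:floor} (stated below)}

\begin{theorem}
\label{the:floor}
If $\cI$ has $N$ nodes and $\Cp(\cI)>0$, then $\Ck(\cI)\ge4^{-N}/N$.
\end{theorem}

We use privacy amplification in the following standard form \cite[Ch.~17]{CK}.
Let $(A^k,Z^k)$ be $k$ independent copies of a finite-valued pair $(A,Z)$, and let $0<r<H(A\mid Z)$.
Let $\phi$ be a uniformly random function from the alphabet of $A^k$ to $\{0,1\}^{\lfloor rk\rfloor}$.
Then the total variation distance between $(\phi(A^k),Z^k)$ and an independent uniform string paired with $Z^k$ tends to 0 in expectation over $\phi$, as $k\to\infty$.

\begin{IEEEproof}
Fix a perfect code and a coalition $\beta$.
There are realizations $\mu^0,\mu^1$ that give $\beta$ the same view and have different keys.
In particular, they agree on $\beta$.
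Each node $v$ with $\mu_v^0\ne\mu_v^1$ draws a uniform bit $b_v$ and runs the code with $M_v=\mu_v^{b_v}$.
Every other node uses $\mu_v^0$.
Each edge message now takes at most $2^N$ values.
All terminals can compute the bit $A_\beta$ that indicates whether the key equals the key of $\mu^1$.
With probability at least $2^{1-N}$, all the drawn bits are equal.
Given this event, $Z_\beta$ is constant and $A_\beta$ is uniform.
So $H(A_\beta\mid Z_\beta)\ge2^{1-N}$.

Run this code independently for each of the at most $2^N$ coalitions, using blocklength $N2^N$ in total.
All terminals learn $A=(A_\beta)_\beta$, and the combined view of every coalition satisfies $H(A\mid Z_\beta)\ge2^{1-N}$.
Repeat $k$ times and apply privacy amplification with $r=2^{-N}$.
There are finitely many coalitions, so for each $k$ we can fix one $\phi$ such that the distances tend to 0 for all of them.
The key $K=\phi(A^k)$ is decoded without error and has $H(K\mid Z_\beta)\ge(1-o(1))k2^{-N}$ for every $\beta$.
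The blocklength is $kN2^N$, which gives the claimed rate.
\end{IEEEproof}

\end{document}
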